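\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\St}{\operatorname{St}}

\title{Subadditivity of Ap\'ery sets and sharper bounds\\ for the Frobenius number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hu, Mao and Zhang proved that coprime positive integers $a_1<\dots<a_n$ have Frobenius number $F\le a_{n-1}\lceil a_n/(n-1)\rceil-a_n-1$. We improve this in three ways. First, we prove sharper bounds in terms of $a_i$ and $a_n$ for every $i<n$, with no extra hypothesis. They contain the bounds of Schur, Vitek, Dixmier and Chen--Hu--Mao--Zhang. Second, for $a_n>2n$ the denominator $n-1$ can be replaced by $n$, unless the semigroup is generated by an arithmetic progression, in which case $F$ is known exactly. Third, for a minimal generating set, $a_{n-1}$ can be replaced in the main term by $a_{\lfloor n/2\rfloor}$, and no smaller index works. The main tool is that the increasingly ordered Ap\'ery set with respect to the largest generator is subadditive.
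\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $0=a_0<a_1<\dots<a_n$ be integers with $\gcd(a_1,\dots,a_n)=1$. Let $S=\langle a_1,\dots,a_n\rangle$ be the set of their nonnegative integer combinations. The Frobenius number $F$ is the largest integer not in $S$. The genus $g$ is the number of gaps, that is, of positive integers not in $S$. Since $y$ and $F-y$ cannot both lie in $S$, we have $F+1\le 2g$. The generators are \emph{minimal} if none of them can be omitted.

\subsection{Previous results}

The following general bounds are known.
\begin{itemize}
\item Schur (see \cite{Br}): $F+1\le(a_1-1)(a_n-1)$.
\item Vitek \cite{V1}: $F+1\le(a_2-1)(a_n-2)/2$ for $n\ge3$.
\item Erd\H os and Graham \cite{EG}: $F\le2a_{n-1}\lfloor a_n/n\rfloor-a_n$.
\item Selmer \cite{Se}: $F\le2a_n\lfloor a_1/n\rfloor-a_1$ for minimal generators. Vitek \cite{V2} obtained bounds with main term $a_1a_n/(n-1)$ under additional congruence hypotheses.
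\item Dixmier \cite{Di}: $F+1\le(v-1)(a_n-r-1)$, where $a_n-1=v(n-1)-r$ and $0\le r<n-1$. Kiss \cite{Ki} found the largest genus for given $n$ and $a_n$.
\item Hamidoune \cite{Ha}: $F+1\le(a_n-n/2)^2/n$ outside an explicit family of sets.
\end{itemize}
To our knowledge, the best bound in terms of $n$, $a_{n-1}$ and $a_n$ that is not implied by Dixmier's is the recent theorem of Chen, Hu, Mao and Zhang \cite{CHMZ}:
\begin{equation}\label{eq:chmz}
F\le a_{n-1}\left\lceil\frac{a_n}{n-1}\right\rceil-a_n-1 .
\end{equation}
They show that equality holds for the sets
\begin{equation}\label{eq:family}
\{k,2k,\dots,(n-1)k\}\cup\{(n-2)k+1\}\qquad(n\ge3,\ k\ge2).
\end{equation}
They also deduce $F\le a_i\lceil a_n/i\rceil-a_n-1$ for those $i<n$ with $\gcd(a_1,\dots,a_i,a_n)=1$.

\subsection{New results}

\begin{theorem}[Every index]\label{thm:index}
Let $1\le i\le n-1$, and put $k=\lceil a_n/i\rceil$ and $\rho=ki-a_n$. Then
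\begin{enumerate}
\item[(a)] $F\le(k-1)a_i+a_{i-1-\rho}-a_n$;
\item[(b)] $F+1\le2g\le(k-1)(a_i-\rho-1)$.
\end{enumerate}
\end{theorem}

The bound in (a) is at most $a_i\lceil a_n/i\rceil-a_n-1-\rho$. So (a) sharpens \eqref{eq:chmz} and removes the gcd condition from its version for $a_i$. Part (b) gives Schur's bound for $i=1$ and implies Vitek's for $i=2$. For $i=n-1$ it equals Dixmier's bound minus $(k-1)(a_n-a_{n-1}-1)$. For each $i$, both parts are attained infinitely often.

The next two theorems improve the main term of \eqref{eq:chmz}. If $S$ is generated by an arithmetic progression $v,v+u,\dots,v+su$, then $F=(\lfloor(v-2)/s\rfloor+u)v-u$ by Roberts \cite{Ro}. This class includes every semigroup with at most two minimal generators. Outside this class the denominator improves.

\begin{theorem}[Denominator $n$]\label{thm:denom}
Let $n\ge3$ and $a_n>2n$, and suppose that $S$ is not generated by an arithmetic progression. Write $a_n=qn+r$ with $0\le r<n$. Then
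\[
F\le\begin{cases}
q\,a_{n-1}+a_r-a_n,& r\ne0,\\
(q-1)a_{n-1}+a_{n-2}+a_1-a_n,& r=0 .
\end{cases}
\]
In particular $F<a_{n-1}a_n/n$. Equality in the displayed bound holds infinitely often for every $n$ and every $r$.
\end{theorem}

For the generators $6,9,20$, for example, \eqref{eq:chmz} gives $69$, while Theorem~\ref{thm:denom} gives the true value $43$. Our bound is smaller than Hamidoune's whenever $a_n-a_{n-1}\ge n$.

\begin{theorem}[Median generator]\label{thm:median}
Suppose that the generators are minimal. Let $1\le j\le n$ satisfy $j\ge\lfloor n/2\rfloor$ or $a_j/\gcd(a_1,\dots,a_j)\ge n-1$. Then
\[
F\le a_n\left\lceil\frac{a_j-1}{n-1}\right\rceil-a_j .
\]
For every $n\ge4$ this is asymptotically sharp for $j=\lfloor n/2\rfloor$, and for each $j<\lfloor n/2\rfloor$ the inequality fails for some minimal generating sets.
\end{theorem}

We also settle when equality holds in \eqref{eq:chmz}, apart from the degenerate cases $a_1=1$ and $a_n\le2(n-1)$.

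\begin{corollary}\label{cor:equality}
Let $n\ge3$, $a_1>1$ and $a_n>2(n-1)$. Then equality holds in \eqref{eq:chmz} only for the sets \eqref{eq:family}.
\end{corollary}

For $0<t\in S$, the \emph{Ap\'ery set} modulo $t$ is $\{w\in S:w-t\notin S\}$. It consists of the least element of $S$ in each class modulo $t$. We list it in increasing order as $0=w_0<w_1<\dots<w_{t-1}$. Counting gaps in each class gives the standard formulas
\begin{equation}\label{eq:apery}
F=w_{t-1}-t,\qquad 2g=\frac2t\sum_{l=0}^{t-1}w_l-(t-1).
\end{equation}

\begin{theorem}[Subadditivity]\label{thm:subadd}
If $\gcd(S\cap[1,t])=1$, and in particular if $t=a_n$, then
\[
w_{i+j}\le w_i+w_j\qquad(i,j\ge0,\ i+j\le t-1).
\]
\end{theorem}

For prime $t$ this follows from the Cauchy--Davenport theorem. For composite $t$ some hypothesis is needed: the Ap\'ery set of $\langle2,5\rangle$ modulo $4$ is $\{0,2,5,7\}$.

\paragraph{Method and credits.}
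The proofs in \cite{EG,CHMZ} work in $\mathbb Z/t\mathbb Z$, where subgroups are the obstacle. We replace this group by the field generated by a root of a generic sparse polynomial of degree $t$. When the exponents are coprime, this extension has no intermediate fields. The approach adapts the uniform position method of Castelnuovo, Eisenbud and Harris \cite{ACGH,EH} to a monomial curve, filtered by exponent. Proposition~\ref{prop:growth} is modelled on the Eisenbud--Harris refinement of Castelnuovo's bound, and its differentiation step is in the spirit of the classical lifting lemmas for hyperplane sections. Analogues of Theorem~\ref{thm:subadd} are known for scrollar invariants and for successive minima in primitive extensions \cite{Ve}. Couvreur and Z\'emor \cite{CZ} used the linear Kneser theorem over a rational subfield to prove a function field version of Freiman's $3k-4$ theorem.

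\section{Results used}

We write $z_+=\max(z,0)$. For subspaces $Y,Z$ of an algebra, $YZ$ is the span of all products, and $Y^j$ is defined accordingly. We use Sylvester's formula $F+1=2g=(u-1)(v-1)$ for $\langle u,v\rangle$, and the following four theorems.

\medskip\noindent\textbf{Uniform position} (Harris; see \cite[Ch.~III, \S1]{ACGH}). For an irreducible nondegenerate curve of degree $t$ in $\mathbb P^s_{\C}$, $s\ge2$, the monodromy group (equivalently, Galois group) of the $t$ points of the generic hyperplane section is the full symmetric group.

\medskip\noindent\textbf{Linear Kneser theorem} \cite{HLX}. Let $L/K$ be a finite separable extension and let $Y,Z\subseteq L$ be nonzero $K$-subspaces. Then $\St(YZ)=\{z\in L:zYZ\subseteq YZ\}$ is an intermediate field, and $\dim YZ\ge\dim Y+\dim Z-\dim\St(YZ)$.

\medskip\noindent\textbf{Vosper's theorem for codes} \cite[Theorem 4.2]{MZ}. Let $\mathbb F$ be a finite field, and multiply coordinatewise in $\mathbb F^t$. A subspace is \emph{MDS} if all maximal minors of a basis matrix are nonzero. Suppose that $C,D$ are MDS of dimension at least $2$ and $\dim CD=\dim C+\dim D-1\le t-2$. Then $C$ and $D$ are generalized Reed--Solomon codes. In particular $\dim C^2=\min(t,2\dim C-1)$.

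\medskip\noindent\textbf{Freiman's $3k-3$ theorem} (\cite{Fr}; see \cite[Theorem 1.2]{Jin}). Let $A\subset\mathbb Z$ be finite, with $|A|\ge2$ and $|A+A|=3|A|-3$. Then $A$ lies in an arithmetic progression with at most $2|A|-1$ terms, or $A$ is a disjoint union of two nonempty arithmetic progressions with the same difference, or $A$ is Freiman isomorphic to $\{(0,0),(1,0),(2,0),(0,1),(1,1),(0,2)\}$.

\section{A field attached to an Ap\'ery set}\label{sec:field}

Let $B=\{0=b_0<b_1<\dots<b_s=t\}$ be a set of integers with $s\ge1$. Take indeterminates $c_0,\dots,c_{s-1}$ and put
\[
K=\C(c_0,\dots,c_{s-1}),\qquad P(X)=X^t+\sum_{l=0}^{s-1}c_lX^{b_l}.
\]
The polynomial $P$ is monic and linear in $c_0$, so it is irreducible over $K$ by Gauss's lemma. Let $L=K(x)$, where $P(x)=0$. We call $L/K$ the \emph{extension attached to $B$}. It has degree $t$. Subspaces of $L$ and their dimensions are taken over $K$.

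If $B\subseteq S$, let $L_{\le y}$ be the span of the $x^m$ with $m\in S$ and $m\le y$. Then $L_{\le y}L_{\le z}\subseteq L_{\le y+z}$.

\begin{lemma}\label{lem:basis}
Let $B\subseteq S$, and let $(w_l)$ be the Ap\'ery set modulo $t$. The elements $x^{w_l}$ with $w_l\le y$ form a basis of $L_{\le y}$. Hence $w_l\le y$ if and only if $\dim L_{\le y}\ge l+1$.
\end{lemma}

\begin{proof}
If $m\in S$ is not in the Ap\'ery set, then $m-t\in S$ and $x^m=-\sum_lc_lx^{m-t+b_l}$. The exponents on the right lie in $S$ and are smaller than $m$. By induction the stated elements span $L_{\le y}$. For large $y$ this space contains $t$ consecutive powers of $x\ne0$, so it equals $L$. Thus the $t$ elements $x^{w_l}$ span $L$ and are linearly independent.
\end{proof}

\begin{lemma}\label{lem:cd}
Suppose $\gcd B=1$. Then no field lies strictly between $K$ and $L$, and the following hold for nonzero subspaces $Y,Z\subseteq L$.
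\begin{enumerate}
\item[(i)] $\dim YZ\ge\min(t,\dim Y+\dim Z-1)$.
\item[(ii)] If $\dim Y,\dim Z\ge2$ and $\dim YZ=\dim Y+\dim Z-1\le t-2$, then $\dim Y^2=\min(t,2\dim Y-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s=1$ then $t=1$ and there is nothing to prove. Otherwise, since $\gcd B=1$, the map $X\mapsto(X^{b_0}:\dots:X^{b_s})$ is birational onto an irreducible nondegenerate curve of degree $t$. Its generic hyperplane section is given by the roots of $P$. So the Galois group of $P$ is the symmetric group. A point stabilizer is a maximal subgroup, so no field lies strictly between $K$ and $L$. Part (i) now follows from the linear Kneser theorem.

For (ii), let $\sigma_1,\dots,\sigma_t$ be the $K$-embeddings of $L$ in an algebraic closure $\Omega$. They give an algebra isomorphism $L\otimes_K\Omega\cong\Omega^t$. If $(y_l)$ is a basis of $Y$, then $M_Y=(\sigma_\nu y_l)_{l,\nu}$ is a basis matrix of $Y\otimes\Omega$. Some maximal minor is nonzero. The Galois group permutes the maximal minors transitively up to sign, so all of them are nonzero. The same holds for $M_Z$.

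Form the matrix of all products of a row of $M_Y$ with a row of $M_Z$, and the matrix of all products of two rows of $M_Y$. Their ranks are $\dim YZ$ and $\dim Y^2$. Let $R\subset\Omega$ be the ring generated by the entries of these four matrices and the inverses of all their nonzero minors. As $R$ is a finitely generated ring, its quotient by a maximal ideal is a finite field. Reduction to this field preserves the vanishing or nonvanishing of every minor. Vosper's theorem for codes therefore gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subadd}]
Take $B=S\cap[0,t]$. The spaces $L_{\le w_i}$ and $L_{\le w_j}$ have dimensions $i+1$ and $j+1$. Their product lies in $L_{\le w_i+w_j}$ and has dimension at least $i+j+1$ by Lemma~\ref{lem:cd}(i). Now apply Lemma~\ref{lem:basis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}(a)]
Take $t=a_n$. The numbers $a_0,\dots,a_{n-1}$ lie in the Ap\'ery set, so $w_l\le a_l$ for $l<n$. Since $t-1=(k-1)i+(i-1-\rho)$, subadditivity gives
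\begin{equation}\label{eq:chain}
F+t=w_{t-1}\le(k-1)w_i+w_{i-1-\rho}\le(k-1)a_i+a_{i-1-\rho}.
\end{equation}
This proves (a).
\end{proof}

For the set $\{d,2d,\dots,(n-1)d,t\}$ with $t>(n-1)d$ and $\gcd(d,t)=1$, both ends of \eqref{eq:chain} equal $(t-1)d$. So (a) is attained for all $i$ simultaneously.

\section{Denominator $n$}\label{sec:denom}

Put $A=\{0,a_1,\dots,a_n\}$ and $t=a_n$, and let $L/K$ be the extension attached to $A$. Let $U\subseteq L$ be the span of $x^{a_0},\dots,x^{a_{n-1}}$. It has dimension $n$, contains $x^t$, and lies in $L_{\le a_{n-1}}$. Let $V\subset K[X]$ be the span of $X^{a_0},\dots,X^{a_n}$. Write $jA$ for the $j$-fold sumset of $A$, so that $\dim V^j=|jA|$. Evaluation at $x$ maps $V^j$ onto $U^j$, and its kernel contains $PV^{j-1}$.

Call $A$ \emph{exceptional} if, for some positive integers $u,v$, it has one of these forms:
\begin{enumerate}
\item[(I)] $A=\{0,u,\dots,pu\}\sqcup\{v,v+u,\dots,v+(n-1-p)u\}$, with $0\le p\le n-1$;
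\item[(II)] $n=5$ and $A=\{0,u,v,2u,u+v,2v\}$.
\end{enumerate}
If $A$ is exceptional, so is $t-A$. In case (I) with $p=0$, the generators form an arithmetic progression. In all other exceptional cases $S=\langle u,v\rangle$. So an exceptional set always gives a semigroup generated by an arithmetic progression.

\begin{proposition}\label{prop:growth}
Suppose that $t>2n$ and $A$ is not exceptional. Then every subspace $Z\subseteq L$ with $\dim Z\ge2$ satisfies
\[
\dim UZ\ge\min(t-1,\dim Z+n).
\]
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:cd}(i), $\dim UZ=\dim Z+n-1\le t-2$. By Lemma~\ref{lem:cd}(ii), $\dim U^2=2n-1$.

We claim that the kernel of $V^2\to U^2$ is exactly $PV$. An element of the kernel has the form $PQ$ with $Q\in K[X]$ and $\deg Q\le t$. For $0\le l<n$, let $\partial_l=\partial/\partial c_l$ act on coefficients. It preserves $V^2$, which is spanned by monomials. Hence
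\[
\partial_l(PQ)=X^{a_l}Q+P\,\partial_lQ\in V^2 .
\]
Evaluating at $x$ gives $x^{a_l}Q(x)\in U^2$ for all $l<n$. Thus $U\cdot(U+KQ(x))=U^2$. If $Q(x)\notin U$, Lemma~\ref{lem:cd}(i) gives $\dim U^2\ge2n$, a contradiction. So $Q(x)=Q_1(x)$ for some $Q_1\in V$. Then $Q-Q_1$ is divisible by $P$ and has degree at most $t$, so it lies in $KP\subseteq V$. Hence $Q\in V$, proving the claim.

It follows that $|A+A|=(2n-1)+(n+1)=3|A|-3$, and Freiman's theorem applies. Its first alternative is excluded because $0\in A$, $\gcd A=1$ and $t>2n$. The second gives (I). In the third, $A$ consists of three integers and their three pairwise midpoints. Its minimum $0$ is one of the first three, which gives (II). So $A$ is exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denom}]
The set $A$ is not exceptional. Apply Proposition~\ref{prop:growth} to $Z=L_{\le w_l}$. By Lemma~\ref{lem:basis},
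\begin{equation}\label{eq:step}
w_{l+n}\le w_l+a_{n-1}\qquad(l\ge1,\ l+n\le t-2).
\end{equation}
If $r\ge1$, then $qn-1\le t-2$. Starting from $w_{n-1}\le a_{n-1}$, we get $w_{qn-1}\le qa_{n-1}$. By Theorem~\ref{thm:subadd},
\[
F+t=w_{t-1}\le w_{qn-1}+w_r\le qa_{n-1}+a_r .
\]
If $r=0$, start instead from $w_{n-2}\le a_{n-2}$, noting that $n-2\ge1$. This gives
\[
F+t\le w_{qn-2}+w_1\le(q-1)a_{n-1}+a_{n-2}+a_1 .
\]

For sharpness take $\{2d,3d,\dots,nd,t\}$ with $d\ge2$, $t>nd$ and $\gcd(d,t)=1$. The two smallest minimal generators are $2d$ and $3d$. An arithmetic progression generating $S$ would have to begin with them, and would consist of multiples of $d$. So the theorem applies. For $0\le l<d$, the elements of $S$ congruent to $lt$ modulo $d$ are the numbers $lt+dm$ with $m\ge0$, $m\ne1$. Hence $F+t=d(t+1)$. Since $a_l=(l+1)d$ for $1\le l<n$, the bound on $F+t$ also equals $d(t+1)$ in both cases. Taking $d$ coprime to $n$, every residue $r$ occurs infinitely often.
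\end{proof}

\section{The median generator}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Let $L/K$ be the extension attached to $B=\{0,a_1,\dots,a_j\}$. Put $d=\gcd B$, $h=a_j/d$, $y=x^d$ and $L'=K(y)$. Then $L'/K$ is the extension attached to $B/d$. It has degree $h$, and no field lies strictly between $K$ and $L'$. Fix a primitive $d$th root of unity $\zeta$. The $K$-automorphism $\theta:x\mapsto\zeta x$ of $L$ has eigenspace decomposition $L=\bigoplus_{r=0}^{d-1}x^rL'$.

Let $Y$ be the span of $x^{a_0},\dots,x^{a_n}$. By minimality, every $a_l$ with $l\ne j$ lies in the Ap\'ery set modulo $a_j$. So $\dim Y=n$, by Lemma~\ref{lem:basis} and the relation $P(x)=0$. Since the $a_l$ are coprime, $Y$ generates $L$ as a field over $K$.

\medskip\noindent\emph{Claim 1. Every $\theta$-stable intermediate field $H\ne K$ contains $L'$.}

For $j=1$ we have $L'=K$, so let $j\ge2$. Suppose that $H$ does not contain $L'$, so that $H\cap L'=K$. The field $H$ is spanned by eigenvectors of $\theta$. Let $x^r\lambda\in H$ be one, with $0\le r<d$ and $0\ne\lambda\in L'$. Its $d$th power $y^r\lambda^d$ lies in $H\cap L'=K$.

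Put $K_0=\C(c_1,\dots,c_{j-1})$ and $f(y)=y^h+\sum_{l=1}^{j-1}c_ly^{a_l/d}=-c_0$. Then $L'=K_0(y)$ is a rational function field and $K=K_0(f(y))$. Thus
\[
y^r\lambda(y)^d=G(f(y))
\]
for some nonzero rational function $G$ over $K_0$. Let $\nu$ be the order of $G$ at $0$. The polynomial $f(y)/y^{a_1/d}$ has positive degree and constant term $c_1$. It is irreducible over $K_0$ for the same reason as $P$. Hence $f$ has a simple nonzero root. Comparing orders at this root gives $d\mid\nu$. Comparing orders at $y=0$ then gives $r\equiv\nu\cdot(a_1/d)\equiv0\pmod d$. So $r=0$. Therefore $H\subseteq L'$ and $H=K$, a contradiction.

\medskip\noindent\emph{Claim 2. Every $\theta$-stable intermediate field $H\ne L$ satisfies $\dim HY-\dim H\ge n-1$.}

This is clear for $H=K$. Otherwise $H\supseteq L'$ by Claim 1. The space $HY$ is an $H$-vector space, and it strictly contains $H$ because $Y$ generates $L$. So $D=\dim HY-\dim H$ is a positive multiple of $\dim H$, which is a multiple of $h$. If $h\ge n-1$ we are done.

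Now suppose $j\ge\lfloor n/2\rfloor$. Since $2h\ge2j\ge n-1$, only the case $D=h$ remains. Then $H=L'$ and $\dim L'Y=2h$. So the generators occupy exactly two classes modulo $d$. Minimal generators are pairwise incongruent modulo $a_1$, so each class modulo $d$ contains at most $a_1/d$ of them. Therefore $a_1/d\ge\lceil n/2\rceil$, and
\[
h\ge a_1/d+j-1\ge\lceil n/2\rceil+\lfloor n/2\rfloor-1=n-1 .
\]
This proves Claim 2.

\medskip
Let $l\ge1$ and suppose $Y^{l+1}\ne L$. The field $H=\St(Y^{l+1})$ is $\theta$-stable because $Y$ is, and $H\ne L$. Apply the linear Kneser theorem to $HY$ and $Y^l$, whose product is $Y^{l+1}$. With Claim 2 this gives $\dim Y^{l+1}\ge\dim Y^l+n-1$. Hence $Y^q=L$ for $q=\lceil(a_j-1)/(n-1)\rceil$. Since $Y^q\subseteq L_{\le qa_n}$, Lemma~\ref{lem:basis} gives $F+a_j\le qa_n$, as required.

For optimality, let $b=\lceil n/2\rceil$, let $d>2b$, and put $T=d^2+1$. The $n$ numbers
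\[
db,\ d(b+1),\ \dots,\ d(2b-1),\qquad T,\ T+d,\ \dots,\ T+(n-b-1)d
\]
are minimal generators: each block has diameter less than $db$, and no element of the second block is divisible by $d$. They lie in $\langle d,T\rangle$, so $F\ge(d-1)T-d$. For $j\le\lfloor n/2\rfloor$ and $d\to\infty$, this gives
\[
F\ge(1-o(1))\,\frac{a_ja_n}{b+j-1}.
\]
The denominator equals $n-1$ for $j=\lfloor n/2\rfloor$ and is smaller for smaller $j$.
\end{proof}

\section{The genus bound}\label{sec:genus}

For $m\ge1$ put $\pi_m(z)=\sum_{j\ge1}(z-1-jm)_+$. This is a convex function of the real variable $z$. The next lemma is Castelnuovo's count for a monomial curve; compare Lev \cite{Lev}.

\begin{lemma}\label{lem:count}
In the notation of Section~\ref{sec:denom}, let $h_j=\dim U^j$, and let $g^*$ be the genus of the semigroup $S^*$ generated by $t-A$. Then
\[
g+g^*\le\sum_{j\ge1}(t-h_j)\le\pi_{n-1}(t).
\]
\end{lemma}

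\begin{proof}
The surjection $V^j\to U^j$ kills $PV^{j-1}$, so $|jA|\ge|(j-1)A|+h_j$. Hence at most $\sum_{j\le J}(t-h_j)$ integers of $[0,Jt]$ are missing from $JA$. For large $J$, the missing integers include the gaps of $S$ and the numbers $Jt-m$ with $m$ a gap of $S^*$, and these are all distinct. This proves the first inequality. The second holds because $h_j\ge\min(t,j(n-1)+1)$ by Lemma~\ref{lem:cd}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}(b)]
Write $a=a_i$, $t=a_n$ and $\Phi=\Phi(a,t)=(k-1)(a-\rho-1)$. Here $i$ is fixed, and $k,\rho$ depend on $t$. Since $t>a\ge i$, we have $k\ge2$. Substituting $t=ki-\rho$ gives
\begin{equation}\label{eq:phi}
\Phi-\frac{(t-1)(a-i)}{i}=\frac{(i-1-\rho)(ki-a)}{i}\ge0 .
\end{equation}
Let $d=\gcd(a_1,\dots,a_i)$, and let $g'$ be the genus of $S'=\langle a_1/d,\dots,a_i/d\rangle$.

\medskip\noindent\emph{Step 1: $i=1$ or $d\ge2$.}
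We use a gcd reduction of the kind introduced by Brauer \cite{Br}. Let $0=m_0<\dots<m_{d-1}$ be the least elements of $S$ in the classes modulo $d$. For $l\ge1$, write $m_l$ as a generator plus some $m\in S$. Then $m$ is also least in its class, so $m_l\le m_{l-1}+t$. Thus $m_l\le lt$. Since $m_l+dS'\subseteq S$, where $dS'$ denotes the dilate of $S'$, the class of $m_l$ contains at most $\lfloor m_l/d\rfloor+g'$ gaps. Also $\sum_l\lfloor m_l/d\rfloor=\frac1d\sum_lm_l-\frac{d-1}2$. Therefore
\[
2g\le(d-1)(t-1)+2dg' .
\]
If $i=1$, then $d=a$ and $g'=0$, and the right side is $\Phi$. If $i\ge2$ and $d\ge2$, put $b=a/d-i\ge0$. Lemma~\ref{lem:count} for $S'$, and comparison with an integral, give
\[
g'\le\sum_{j\ge0}(b-j(i-1))_+\le b+\frac{b^2}{2(i-1)}\le b+\frac{b^2}{i}=\frac{ba}{di}\le\frac{b(t-1)}{2i}.
\]
Hence $2g\le(t-1)(d-1+db/i)=(t-1)(a-i)/i\le\Phi$ by \eqref{eq:phi}.

From now on $i\ge2$ and $d=1$. Put $a^*=t-k+1=k(i-1)-\rho+1$, and note that $a^*\ge i$.

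\medskip\noindent\emph{Step 2: $a\le a^*$.}
We have $g\le g'\le\pi_{i-1}(a)$. Moreover
\begin{equation}\label{eq:ends}
2\pi_{i-1}(i)=0\le\Phi(i,t),\qquad
2\pi_{i-1}(a^*)=(k-1)\bigl(k(i-1)-2\rho\bigr)=\Phi(a^*,t).
\end{equation}
Since $\pi_{i-1}$ is convex and $\Phi$ is affine in $a$, it follows that $2g\le\Phi$.

\medskip\noindent\emph{Step 3: reduction of the case $a>a^*$ to $n=i+1$.}
The function $\tau-\lceil\tau/i\rceil$ is nondecreasing on the integers. So $a>\tau-\lceil\tau/i\rceil+1$ whenever $a<\tau\le t$. For such $\tau$,
\[
\Phi(a,\tau+1)-\Phi(a,\tau)=
\begin{cases}\lceil\tau/i\rceil-1,& i\nmid\tau,\\ a-1-(\tau-\tau/i),& i\mid\tau,\end{cases}
\]
and this is positive. Thus $\Phi(a,a_{i+1})\le\Phi(a,t)$. Deleting $a_{i+2},\dots,a_n$ cannot decrease $g$, and it preserves the condition $a>a^*$. So we may assume $n=i+1\ge3$. Put $e=t-a$. Then $1\le e\le k-2$, and $e$ is the least positive element of $S^*$.

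\medskip\noindent\emph{Step 4: $A$ is exceptional.}
We have $2\pi_i(t)=(k-1)(t-\rho-2)=\Phi+(k-1)(e-1)$. By Lemma~\ref{lem:count} it suffices to prove $2g^*\ge(k-1)(e-1)$.

Write $t-A$ in form (I) or (II). Form (I) with $p=0$ would give $a_l=lu$ for $l\le i$. Then $u=d=1$ and $a=i\le a^*$, which is excluded. In all other cases $S^*=\langle u,v\rangle$, and $t\in t-A$ is a sum of at most $i$ terms equal to $u$ or $v$. So $\min(u,v)=e$ and $\max(u,v)\ge\lceil t/i\rceil=k$. Hence $2g^*=(u-1)(v-1)\ge(k-1)(e-1)$.

\medskip\noindent\emph{Step 5: $A$ is not exceptional.}
For all $j\ge1$ we have $h_j\ge\min(t-1,jn)$. For $t>2n$ this follows from Proposition~\ref{prop:growth}. For $t\le2n$ it follows from $h_1=n$ and $h_2\ge\min(t,2n-1)\ge t-1$. If $jn>t$, then $h_{j-1}\ge t-n+1$, so $h_j=t$ by Lemma~\ref{lem:cd}(i). Put $\mu=1$ if $n\mid t$ and $\mu=0$ otherwise. Then
\begin{equation}\label{eq:Pi}
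\Pi:=\sum_{j\ge1}(t-h_j)\le\sum_{j\ge1}(t-jn)_++\mu .
\end{equation}

\smallskip\noindent\emph{Case $k\le n+2$.}
Put $s=k-1-e\ge1$ and $z=(k-1)n-t=k-1-i+\rho$. Then $z\le k-2\le n$. So $t-jn\ge0$ for $j\le k-2$, while $t-jn<0$ for $j\ge k$. Hence
\[
2\sum_{j\ge1}(t-jn)_+=(k-1)(2t-nk)+2z_+=\Phi-(k-1)s+2z_+ .
\]
Also $g^*\ge e-1=k-2-s$. Lemma~\ref{lem:count} and \eqref{eq:Pi} give
\[
2g\le\Phi-(k-3)s+2\bigl(z_++\mu-(k-2)\bigr).
\]
As $k\ge3$, we are done unless $\mu=1$ and $z=k-2$. In that case the last term equals $2$, and $n$ divides $z>0$. So $k\ge n+2\ge5$ and $(k-3)s\ge2$. Again $2g\le\Phi$.

\smallskip\noindent\emph{Case $k\ge n+3$.}
Put $h_0=1$. For $0\le l<t$, let $\delta_l$ be the least $j\ge0$ with $h_j>l$. Since $U^j\subseteq L_{\le ja}$, we have $w_l\le a\delta_l$. Also $\sum_l\delta_l=\sum_{j\ge0}(t-h_j)=t-1+\Pi$. If $r$ is the remainder of $t$ modulo $n$, then
\[
2\sum_{j\ge1}(t-jn)_+=\frac{t^2}n-t+\frac{r(n-r)}n\le\frac{t^2}n-t+\frac n4 .
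\]
Thus $2\sum_l\delta_l\le t^2/n+t+n/4$. By \eqref{eq:apery} and $a<t$,
\[
2g\le\frac{at}n+a+\frac n4-(t-1)
=\frac{(t-1)(a-i)}i-\frac{a(t-n-in)}{in}+\frac n4 .
\]
Now $t\ge(k-1)i+1\ge in+n+i$, and $a\ge t-k+2\ge(k-1)(i-1)+2\ge n^2-2$. So the subtracted term is at least $a/n\ge n/4$. By \eqref{eq:phi}, $2g\le\Phi$.
\end{proof}

\paragraph{Sharpness of (b).}
Let $t>i$, $k=\lceil t/i\rceil$ and $t-k<a<t$. Suppose that one of $a,t$ is a multiple $pk$ of $k$ and that the other, $b$, is coprime to $k$. The set
\[
\{k,2k,\dots,pk\}\cup\{b,b-k,\dots,b-(i-p)k\}
\]
has $i+1$ elements, and its two largest are $a$ and $t$. Since $b-(i-p)k=a-\rho\ge1$, it generates $\langle k,a-\rho\rangle$. So $F+1=2g=(k-1)(a-\rho-1)$.

\section{Equality in the Chen--Hu--Mao--Zhang bound}

\begin{proof}[Proof of Corollary~\ref{cor:equality}]
Use the notation of Section~\ref{sec:genus} with $i=n-1$ and $e=t-a$. The hypotheses give $i\ge2$, $a>i$ and $k\ge3$. Suppose $F+t=ka-1$. Then \eqref{eq:chain} forces $\rho=0$ and $a_{i-1}=a-1$. In particular $t=ki$ and $\gcd(a_1,\dots,a_i)=1$.

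Theorem~\ref{thm:index}(b) gives $ka-t\le(k-1)(a-1)$, that is, $a\le a^*$. By \eqref{eq:ends}, the convex function $2\pi_{i-1}(z)$ agrees with $kz-t$ at $z=i$ and at $z=a^*$. Its right slope at $i$ is $2<k$, so it is strictly smaller than $kz-t$ between these points. Since $ka-t=F+1\le2\pi_{i-1}(a)$ and $a>i$, we get $a=a^*$. Thus $e=k-1$. If $i=2$, the generators are $k,k+1,2k$, as claimed.

Let $i\ge3$, so that $t\ge3i>2n$. If $A$ were not exceptional, \eqref{eq:step} would give $w_{2i}\le w_{i-1}+a\le2a-1$. Subadditivity would then give
\[
F+t\le w_{2i}+(k-3)w_i+w_{i-1}\le ka-2,
\]
a contradiction. So $t-A$ has form (I) or (II). Its two least positive elements are $k-1$ and $k$. Form (I) with $p=0$ would give $a_1=u=1$, which is excluded. Hence $S^*=\langle u,v\rangle$, and $\{u,v\}=\{k-1,k\}$ because $k-1\ge2$. The largest element of $t-A$ is $ik$. This exceeds both $2k$ and $v+(i-1)u$, so we must be in form (I) with $u=k$ and $p=i$. Thus $t-A=\{0,k,\dots,ik\}\cup\{k-1\}$, and the generators are those in \eqref{eq:family}.
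\end{proof}

\end{document}
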